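\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}

\title{A short proof of the decomposition into resurgent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O. Costin and R.D. Costin showed that, up to a convergent series and shifts of the variable, the Laplace transform of a resurgent function is a sum of Laplace transforms of \emph{resurgent elements}. We derive this theorem from Cauchy's formula in a sector. Two elements and one shift are enough, and the convergent series is not needed.

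The same formula, used in four quadrants, gives the finer decomposition with one element at each singularity, together with an explicit expression for its convergent part. We also show that the two-element form already yields geometrically convergent dyadic factorial expansions.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Borel sum} of a series in powers of $1/x$ is a Laplace integral
\begin{equation}
 \lap F(x)=\int_0^\infty \e^{-xp}F(p)\,dp .
\end{equation}
It can be re-expanded in the reciprocals of the symbols $(x)_m=x(x+1)\cdots(x+m-1)$. The theory of these factorial series is set out by N\"orlund \cite{Norlund} and Wasow \cite{Wasow}. As a rule they converge slowly, and only in a half-plane. O. Costin and R.D. Costin \cite{CC} obtained geometric convergence, even on Stokes rays, by using all the symbols $(2^kx)_m$ at once. These \emph{dyadic} expansions were applied to physics by Costin and Dunne \cite{CD} and developed further by Castillo, Costin and Costin \cite{CCC}.

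The method is designed for resurgent elements: functions which decay algebraically and have a single regular singularity on the first Riemann sheet. The functions $F$ that come from nonlinear differential and difference equations typically have infinitely many singularities and may grow exponentially \cite{Ecalle,Duke,Braaksma}. The two classes are linked by the main theorem of \cite[\S8]{CC}. It states that, for resurgent $F$,
\begin{equation}\label{eq:CC}
 \lap F(x)=g(x)+\sum_i \lap E_i(x-\mu_i),
\end{equation}
where the $E_i$ are elements, the $\mu_i$ are constants and $g$ is a convergent series in $1/x$. The decomposition is taken up again in \cite{CCC}; our comparisons refer to the proof in \cite{CC}.

\subsection{Drawbacks of removing the singularities one by one}
That proof subtracts from $F$ an exponentially weighted Cauchy integral around each singularity. One must then sum infinitely many such integrals, show that the remainder is entire, bound its growth in all directions, and deduce that its Laplace transform is a convergent series. The summation also requires care in the choice of weights, see \S\ref{weights}.

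None of these steps is needed for \eqref{eq:CC}. In a narrow sector around the ray of integration, $\e^{-\mu p}F(p)$ is analytic and, for large $\mu$, decays. By Cauchy's formula it is the sum of two integrals, one along each edge, and \emph{each of the two is already an element}.

The tools are classical. Splitting Cauchy's integral to separate singularities is an old device, see Aronszajn \cite{Aronszajn}. For the logarithmic behavior of a Cauchy integral at an endpoint see \cite{Musk}. Exponential weights, and the way they turn into shifts of $x$, are taken from \cite{CC}. Our contribution is to place the contour around the ray of integration, and to obtain the decompositions directly as identities.

\subsection{Organization of the paper}
An example in \S\ref{example} shows the idea. In \S\ref{elements} we define elements and prove the one lemma we need. The theorem is proved in \S\ref{general}.

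The remaining sections are complements. The construction in \cite{CC} has a feature that \eqref{eq:CC} does not record: each element reproduces one singularity of $F$. In \S\ref{fine} we obtain this as well, by the same method. In \S\ref{dyadic} we derive dyadic expansions from the two-element form.

\section{Decomposition of the $\Psi$ function}\label{example}
By Binet's formula, $\Psi(x+1)-\ln x=\lap F(x)$, where $\Psi=\Gamma'/\Gamma$ and
\[
 F(p)=\frac1p-\frac1{\e^p-1}.
\]
This function has poles at all nonzero multiples of $2\pi i$. None of them lies in the sector $|\arg(p+1)|\le\pi/4$, where $H(p)=\e^{-p}F(p)$ decays exponentially. Inside the sector we therefore have
\[
 H=E_++E_-,\qquad E_\pm(p)=\mp\frac1{2\pi i}\int_{-1}^{-1+\infty\e^{\pm i\pi/4}}\frac{H(s)}{s-p}\,ds,
\]
so that $\Psi(x+1)-\ln x=\lap E_+(x-1)+\lap E_-(x-1)$. Each of $E_\pm$ is analytic off a single half-line. The poles of $F$ are met only after crossing that half-line.

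\section{Resurgent elements and Cauchy integrals}\label{elements}
A \emph{cut} is a closed half-line $\ell$ not containing $0$, oriented away from its endpoint $\omega$. The \emph{half-strips} around it are the sets
\[
 S_r=S_r(\ell)=\{p:\operatorname{dist}(p,\ell)\le r\}.
\]
The Hankel contour $\partial S_r$ is oriented so that $S_r$ lies on its right.

Consider a function analytic in a neighborhood of $\ell$ with $\ell$ removed. We say that it has \emph{one regular singularity on $\ell$} if it continues analytically through each point of $\ell\setminus\{\omega\}$ from either side, and near $\omega$ is a finite sum of terms $(p-\omega)^\alpha\log^m(p-\omega)\,h(p)$ with $h$ analytic at $\omega$. This property is preserved when we add, or multiply by, a function analytic along $\ell$.

A \emph{resurgent element} is a function analytic in $\CC\setminus\ell$ which has one regular singularity on $\ell$ and decays algebraically at infinity, outside a half-strip around $\ell$. As in \cite{CC,CCC}, the definition concerns the first Riemann sheet; see \S\ref{sheets}.

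\begin{Lemma}\label{L}
Let $0<r<r'$. Let $\Phi$ be analytic on $S_{r'}\setminus\ell$, with one regular singularity on $\ell$, and assume $\Phi(s)=O(|s|^{-3})$ at infinity in $S_{r'}\setminus S_r$. Then
\begin{equation}\label{eq:Hankel}
 E(p)=\frac1{2\pi i}\int_{\partial S_r}\frac{\Phi(s)}{s-p}\,ds\qquad(p\notin S_r)
\end{equation}
extends to an element with cut $\ell$. Outside $S_r$ we have $E=O(1/p)$. In $S_r$ the difference $E-\Phi$ is analytic and $O(1/p)$.
\end{Lemma}

\begin{proof}
We move the contour outward, a standard step also used in \cite{CC}. For $p$ in the interior of $S_{r'}$, let $\tilde E(p)$ be the same integral taken over $\partial S_{r'}$. Between the two contours Cauchy's formula gives
\[
 E=\Phi+\tilde E .
\]
Since $\tilde E$ is analytic in the interior of $S_{r'}$, this continues $E$ to $\CC\setminus\ell$, with one regular singularity on $\ell$.

If $|s-p|\ge\delta$, then $|p|/|s-p|\le1+|s|/\delta$. With $\delta=(r'-r)/2$, this shows that $E=O(1/p)$ outside $S_{r+\delta}$ and $\tilde E=O(1/p)$ inside it. Both estimates follow, since $\Phi=O(1/p)$ in $S_{r+\delta}\setminus S_r$.
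\end{proof}

\begin{Corollary}[Cauchy integral along a half-line]\label{C}
If $H$ is analytic and decays exponentially in a half-strip around $\ell$, then
\[
 \frac1{2\pi i}\int_\ell\frac{H(s)}{s-p}\,ds
\]
is an element. Its singularity is logarithmic, and it is $O(1/p)$ at infinity in the whole cut plane.
\end{Corollary}

\begin{proof}
Take $\Phi(s)=-\frac1{2\pi i}H(s)\log(s-\omega)$, with the logarithm cut along $\ell$. The value of $\Phi$ on the left side of $\ell$ minus its value on the right side is $H$. Collapsing the contour in \eqref{eq:Hankel} onto $\ell$ thus gives the stated integral.
\end{proof}

\section{Decomposition of general resurgent functions}\label{general}
We use the class of \cite[\S8]{CC}. An \emph{array} is a finite or infinite progression $\omega_0+j\lambda$, $j=0,1,\dots$, with $\lambda\ne0$. A function $F$ is \emph{resurgent} if the following hold.
\begin{enumerate}
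\item[(a)] $F$ is analytic off a family of cuts $\ell_\omega$ and has one regular singularity on each. The endpoints $\omega$ form finitely many arrays, and the cuts of one array have a common direction.
\item[(b)] For some $r>0$, each half-strip $S^\omega=S_r(\ell_\omega)$ is at a positive distance from the union of the others, and for some $C,\nu\ge0$
\[
 |F(p)|\le C\e^{\nu|p|}\qquad\text{in }\ \cA=\CC\setminus\bigcup_\omega S^\omega .
\]
\end{enumerate}
No condition of linear independence is imposed on the steps $\lambda$. The Laplace transform is taken in a nonsingular direction, which a rotation brings to $\RR^+$. Thus $\cA$ contains a disk centered at $0$ and a sector around $\RR^+$.

\begin{Theorem}\label{T}
Let $F$ be resurgent or, more generally, analytic and exponentially bounded in the union of a disk centered at $0$ and a sector around $\RR^+$. Then there are $\mu>0$ and two resurgent elements $E_\pm$ such that
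\begin{equation}\label{eq:two}
 \lap F(x)=\lap E_+(x-\mu)+\lap E_-(x-\mu)\qquad(\Re x>\mu).
\end{equation}
In particular \eqref{eq:CC} holds, with $g=0$.
\end{Theorem}

\begin{Note}
The elements $E_\pm$ are $O(1/p)$ in their whole cut planes. They are endlessly continuable whenever $F$ is (\S\ref{sheets}). In general one element is not enough (\S\ref{optimal}).
\end{Note}

\subsection{Proof of Theorem \ref{T}}\label{proofT}
Choose $a>0$ and $\theta\in(0,\pi/2)$ so small that $F$ is analytic, with $|F(p)|\le C\e^{\nu|p|}$, on the sector $|\arg(p+2a)|\le\theta$. On this sector $\Re p\ge|p|\cos\theta-4a$. Hence, with $\mu=(\nu+1)/\cos\theta$,
\[
 H(p):=\e^{-\mu p}F(p)=O(\e^{-|p|}).
\]
Apply Cauchy's formula in the smaller sector $V=\{|\arg(p+a)|<\theta\}$, whose edges are $\ell_\pm=-a+\e^{\pm i\theta}[0,\infty)$. The closing arcs contribute nothing in the limit, so in $V$
\begin{equation}\label{eq:sector}
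 H=E_++E_-,\qquad E_\pm(p)=\mp\frac1{2\pi i}\int_{\ell_\pm}\frac{H(s)}{s-p}\,ds .
\end{equation}
The larger sector contains half-strips around $\ell_\pm$, so $E_\pm$ are elements by Corollary \ref{C}. They are bounded on $[0,\infty)\subset V$. Multiplying \eqref{eq:sector} by $\e^{-(x-\mu)p}$ and integrating over $\RR^+$ gives \eqref{eq:two}. \qed

\section{One element for each singularity}\label{fine}
The elements $E_\pm$ are singular at the auxiliary point $-a$. To obtain elements located at the singularities of $F$, we apply Cauchy's formula in sectors which together cover the plane.

\begin{Theorem}\label{T2}
Let $F$ be resurgent. There are elements $E_\omega$ with cuts $\ell_\omega$, and constants $\mu_\omega$ depending only on the array of $\omega$, such that $F-\e^{\mu_\omega p}E_\omega$ is analytic along $\ell_\omega$ and, for large $\Re x$,
\begin{equation}\label{eq:fine}
 \lap F(x)=g(x)+\sum_\omega\lap E_\omega(x-\mu_\omega).
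\end{equation}
Here $g$ is analytic and zero at infinity, and the terms of the sum are $O(\e^{-|\omega|})$.
\end{Theorem}

\begin{Note}
The $E_\omega$ are the Cauchy integrals of \cite{CC}, with different constants $\mu_\omega$. If the bound in (b) persists far out in $S^\omega\setminus\ell_\omega$, Lemma \ref{L} shows that $E_\omega=O(1/p)$ in the whole cut plane. The proof uses no property of $\RR^+$ except that it stays at a positive distance from the half-strips.
\end{Note}

\subsection{Proof of Theorem \ref{T2}}
Call $t\in\CC$ \emph{admissible} on a set if $\Re(ts)-(\nu+1)|s|$ is bounded below there. Then $\e^{-ts}F(s)=O(\e^{-|s|})$ on the part of the set that lies in $\overline{\cA}$.

Consider an array with step $\lambda$ and cuts in the direction $d$, $|d|=1$. The cuts are disjoint, so $\lambda$ and $d$ are linearly independent over $\RR$ (for a one-point array, choose $\lambda$ so that this holds). Define $\mu_\omega$ by
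\begin{equation}\label{eq:mu}
 \Re(\mu_\omega\lambda)=(\nu+1)|\lambda|,\qquad \Re(\mu_\omega d)=\nu+1 .
\end{equation}
The points of the $j$th half-strip are $s=j\lambda+vd+O(1)$ with $v\ge0$. Thus $\mu_\omega$ is admissible on the union of these half-strips. Also $|s|\ge c(j+v)-O(1)$ for some $c>0$, so $\e^{-|s|}$ is integrable over the union of their boundaries.

Let $E_\omega$ be the element which Lemma \ref{L} attaches to $\Phi(s)=\e^{-\mu_\omega s}F(s)$ and $\partial S^\omega$. Then $F-\e^{\mu_\omega p}E_\omega$ is analytic along $\ell_\omega$. On the contour, $\Phi=O(\e^{-j|\lambda|-v})$. Hence $E_\omega=O(\e^{-|\omega|})$, uniformly on any set at a positive distance from the half-strips. The series $\sum_\omega\e^{\mu_\omega p}E_\omega$ therefore converges in $\cA$ and can be Laplace transformed term by term.

Let $Q_0$ be the open first quadrant and $Q_k=i^kQ_0$. The number $t_k=(\nu+1)(1-i)i^{-k}$ is admissible on $\overline{Q_k}$. Write Cauchy's formula for $\e^{t_k(p-s)}F(s)$ in $\cA\cap Q_k\cap\{|s|<R\}$, let $R\to\infty$, and add over $k$. For $p\in\cA$ off the axes, this gives
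\begin{equation}\label{eq:quad}
 F(p)=\sum_{k=0}^3\frac1{2\pi i}\int_{\partial(\cA\cap Q_k)}\frac{\e^{t_k(p-s)}F(s)}{s-p}\,ds .
\end{equation}
Together these boundaries run once along every $\partial S^\omega$, and twice, in opposite directions, along the parts of the axes in $\cA$. Consequently $F-\sum_\omega\e^{\mu_\omega p}E_\omega$ is a finite sum of terms
\begin{equation}\label{eq:change}
 \frac1{2\pi i}\int_\gamma F(s)\,\frac{\e^{t(p-s)}-\e^{t'(p-s)}}{s-p}\,ds
 =\frac1{2\pi i}\int_t^{t'}\e^{\tau p}f_\gamma(\tau)\,d\tau,
 \qquad f_\gamma(\tau)=\int_\gamma\e^{-\tau s}F(s)\,ds .
\end{equation}
Either $\gamma$ is the part of a half-axis in $\cA$, and $t,t'$ belong to the two adjacent quadrants; or $\gamma$ is the part of the Hankel contours of one array that bounds $\cA\cap Q_k$, and $(t,t')=(t_k,\mu_\omega)$. In both cases $t$ and $t'$ are admissible on $\gamma$, hence so is every $\tau$ in the segment $[t,t']$, uniformly. This justifies the interchange of integrals in \eqref{eq:change} and shows that $f_\gamma$ is bounded on $[t,t']$.

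The resulting identity extends to $p\in\RR^+$ by continuity. Its Laplace transform is \eqref{eq:fine}, with
\[
 g(x)=\sum_\gamma\frac1{2\pi i}\int_t^{t'}\frac{f_\gamma(\tau)}{x-\tau}\,d\tau .
\]
This is a finite sum of Cauchy integrals over bounded segments, so it is analytic and zero at infinity. \qed

\section{Dyadic factorial expansions from two elements}\label{dyadic}
In \cite{CC} the purpose of \eqref{eq:CC} is to produce dyadic expansions. We check that \eqref{eq:sector} serves this purpose. The identity \eqref{eq:id} below, and the idea of inserting it into a Cauchy integral, are from \cite{CC}.

\begin{Proposition}\label{P}
Let $F$ be as in Theorem \ref{T}, and let $a,\theta,\mu$ be as in \S\ref{proofT}. There are constants $\beta_n\ne0$ and $c_{nkm}$ such that $\lap F(x+\mu)$ continues analytically to $|\arg x|<\theta+\pi/12$, and there
\begin{equation}\label{eq:dyadic}
 \lap F(x+\mu)=\sum_{n=-1}^1\sum_{k=0}^\infty\sum_{m=1}^\infty\frac{c_{nkm}}{(2^kx/\beta_n)_m}.
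\end{equation}
In each closed subsector the terms are $O(2^{-k}\rho^m/|x|)$, for some $\rho<1$.
\end{Proposition}

\begin{Note}
If the Laplace ray is taken within $\pi/12$ of a singular direction, the domain of \eqref{eq:dyadic} contains the far part of the corresponding Stokes ray. We have not optimized the opening. For a single element, under additional hypotheses, convergence in a cut plane is proved in \cite{CCC}.
\end{Note}

\begin{proof}[Proof of Proposition \ref{P}]
For $\Re w>0$ the numbers $u_k=2^{-k}/(1-\e^{-w/2^k})$ tend to $1/w$. Summing the differences $u_{k-1}-u_k$ gives
\begin{equation}\label{eq:id}
 \frac1w=\frac1{1-\e^{-w}}-\sum_{k=1}^\infty\frac{2^{-k}}{1+\e^{-w/2^k}} .
\end{equation}
Let $|z|\ge2$ and $|\arg z|\le\pi/3$. Put $b_0=-\e^z$, $\sigma_0=1$, and $b_k=\e^{z/2^k}$, $\sigma_k=-1$ for $k\ge1$. We claim that $|1+b_k|\ge\sqrt2$. For $k=0$ this holds because $|b_0|\ge\e$. For $k\ge1$ and $|\Im z|/2^k\le\pi/2$ it holds because $\Re b_k\ge0$ and $|b_k|\ge1$. In the remaining case $|b_k|\ge\e^{\pi/(2\sqrt3)}>1+\sqrt2$.

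Let $\varphi(u)=\int_0^\infty\e^{-q}(q+u)^{-1}dq$ for $|\arg u|<\pi$. Take $w=q+z$ in \eqref{eq:id}, multiply by $\e^{-yq}$ with $y>0$, and integrate over $q>0$, substituting $t=\e^{-q/2^k}$ in the $k$th term. By the claim, $b_k/(b_k+t)$ is bounded uniformly in $k$ and $t\in[0,1]$, and its series in powers of $1-t$ converges uniformly. The beta integral then gives
\begin{equation}\label{eq:phi}
 \varphi(zy)=\sum_{k\ge0}\sigma_k\int_0^1\frac{b_k\,t^{2^ky-1}}{b_k+t}\,dt
 =\sum_{k\ge0}\sum_{m\ge1}\frac{\sigma_kb_k}{(1+b_k)^m}\,\frac{(m-1)!}{(2^ky)_m}.
\end{equation}
Now let $|\arg y|\le\psi$, where $\pi/2\le\psi<3\pi/4$. Then $|2^ky+j|\ge j\sin\psi$ for $j\ge1$, so the general term has modulus at most
\begin{equation}\label{eq:bound}
 2^{1-k}\rho^{m-1}/|y|,\qquad \rho=(\sqrt2\sin\psi)^{-1}<1 .
\end{equation}
By analytic continuation, the double series equals $\varphi(zy)$ whenever $|\arg y|<3\pi/4$ and $|\arg y+\arg z|<\pi$.

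For $x>0$, formula \eqref{eq:sector} and Fubini's theorem give
\[
 \lap F(x+\mu)=-\frac1{2\pi i}\int_{\partial V}H(s)\,\varphi(-xs)\,ds .
\]
On $\partial V$ we have $|s|\ge a\sin\theta$ and $|\arg(-s)|<\pi-\theta$. Divide $\partial V$ into the arcs $\Gamma_1,\Gamma_0,\Gamma_{-1}$ on which $\arg(-s)$ lies below, in, and above $[-\pi/3,\pi/3]$, respectively. Set
\[
 \beta_n=\frac{2}{a\sin\theta}\,\e^{in(2\pi/3-\theta)} .
\]
On $\Gamma_n$ the expansion \eqref{eq:phi} applies with $z=-\beta_ns$ and $y=x/\beta_n$. The bound \eqref{eq:bound} does not depend on $s$, so we may integrate term by term. This gives \eqref{eq:dyadic} for $x>0$, with
\[
 c_{nkm}=-\frac{\sigma_k(m-1)!}{2\pi i}\int_{\Gamma_n}\frac{H(s)\,b_k}{(1+b_k)^m}\,ds .
\]
Finally, $|\arg x|<\theta+\pi/12$ implies $|\arg(x/\beta_n)|<3\pi/4$ for all three $n$. The continuation and the estimate therefore follow from \eqref{eq:bound}.
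\end{proof}

\section{Appendix}
\subsection{Other Riemann sheets}\label{sheets}
Crossing $\ell_\pm$ changes $E_\pm$ by $H$ or $-H$. Every branch of $E_\pm$ is thus the principal one plus an integer combination of branches of $\e^{-\mu p}F$. In particular $E_\pm$ are endlessly continuable if $F$ is.

Singularities on other sheets are also unavoidable for elements located at the singularities of $F$, such as those of \cite{CC}. Take $F(p)=\log(1+p)/(p-i)$. If $F-\e^{\mu p}E$ is analytic at $-1$, a loop around $-1$ adds $2\pi i\,\e^{-\mu p}/(p-i)$ to $E$. Some branch of $E$ is then singular at $i$.

\subsection{Two elements are needed}\label{optimal}
Let $F(p)=1/(1+p^2)$, and suppose \eqref{eq:CC} holds with a single element $E$. The convergent series $g$ is the Laplace transform of an entire function $G$, so $E=\e^{-\mu p}(F-G)$. This function has poles at both $i$ and $-i$, and is not an element.

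\subsection{The choice of weights}\label{weights}
In \cite[\S8.2]{CC} the argument of $\mu_\omega$ is determined by the direction of the cut alone. This does not always make the sum over $\omega$ converge. For example, $F(p)=\e^p\Psi(1-p)$ has simple poles at $j=1,2,\dots$ with residues $\e^j$. With vertical cuts, that rule makes $\mu_\omega$ purely imaginary. The $j$th term is then $\pm\e^j\e^{\mu_\omega(p-j)}/(p-j)$, which is unbounded in $j$. The first condition in \eqref{eq:mu} removes this difficulty. In Theorem \ref{T} it does not arise.

\end{document}
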